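# On the Decoder Memory Needed for Delayed Sequential Coding of Correlated Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known limits of delayed sequential coding assume a decoder that remembers everything it has received. We study decoders that carry only $M$ nats per pixel from one frame to the next. For Markov sources at low distortion, we derive the exact tradeoff between rate, distortion, frame-delay and memory. One frame of delay is as good as unlimited delay, and the least memory that matches joint coding is Wyner's common information between consecutive frames. For Gauss–Markov and binary symmetric Markov sources, this memory suffices all the way up to Gray's critical distortion. For every Gaussian source with a positive analytic spectrum, we show that finite memory attains the rate-distortion function if and only if the distortion is at most the critical one. Above it, the least excess rate is $\exp\{-(1+o(1))M/\kappa\}$, and we determine $\kappa$. The converse covers all nonlinear, time-varying codes.

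## I. Introduction

A predictive video codec saves rate because its decoder remembers something about earlier frames. Its performance therefore depends on the rate, on the frame-delay, and on the size of the decoder's buffer.

The first two resources have a developed theory. Viswanathan and Berger [1] introduced sequential coding of large, spatially independent frames. Ma and Ishwar [2] added frame-delays and found that a delay of $k$ frames matches joint coding for $k$-th order Gauss–Markov sources at low distortion. Cai, Chen and Khisti [3] recently extended this to positive Markov sources. In these works the decoder keeps all past messages, so its memory grows with the length of the video.

The goal of this paper is to determine how much memory is needed. There are two main results.

1. For Markov sources, the rate penalty for memory $M$ at low distortion is a single-letter function of two consecutive frames (Theorem 1). For a Gauss–Markov source with correlation $\rho$ and any positive delay, it equals $\log\cosh\big((\operatorname{artanh}\rho-M)_+\big)$. Delay thus remains valuable as the distortion vanishes, although with unlimited memory its benefit disappears there.
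2. For Gaussian sources above the critical distortion, no finite memory suffices at any delay. Coming within $\Delta$ of the reverse water-filling rate takes memory $(\kappa+o(1))\log(1/\Delta)$ (Theorem 2). For low-pass sources, $\kappa$ is an explicit integral (Corollary 2.1).

Finite-state decoders were studied by Witsenhausen [4], Gaarder and Slepian [5], and Kaspi and Merhav [6], mainly through structural results for real-time codes. The memory needed to predict or generate a process is studied in [7], [8], where generation can be cheaper than prediction. The function in Theorem 1 comes from the Gray–Wyner network [9], [10], in which Wyner's common information is known to persist at low distortion [11]. Our code for Theorem 1 has the clique-wise structure of [3], and its rate accounting resembles bits-back coding [12]. The converse of Theorem 2 is in the spirit of the length-profile bounds on trellis complexity [13], [14], but rests on a resampling argument that appears to be new. The evaluation of $\kappa$ uses the potential theory of optimal filters [15].

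Section II formulates the problem. Sections III and IV present the results for Markov and Gaussian sources, and Section V concludes. The longer proofs are in the appendices.

**Notation:** Logarithms are natural. Frames are in boldface, $A_i^j=(A_i,\dots,A_j)$, $A^j=A_1^j$, and $A(i-)=(A(1),\dots,A(i-1))$. Entropy is $H$, binary entropy is $h_b$, and $h$ is entropy or differential entropy according to the source alphabet. For a function of frequency, $\int f$ means $\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega$.

## II. Problem formulation

### A. Statistical model

Let $(X_t)$ be a stationary process. The frames $\mathbf X_t=(X_t(1),\dots,X_t(n))$ consist of $n$ independent copies of it. Either the alphabet is $\mathbb Z_q$, with Hamming distortion $0\le D<1-1/q$, or the source is real with finite variance, with mean squared error (MSE) $D>0$.

### B. Delayed sequential coding with finite memory

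A code for $T$ frames with frame-delay $k$ consists of maps
$$J_t=f_t\big(\mathbf X^{\min\{t+k,T\}}\big)\in\mathcal J_t,\qquad (S_t,\mathbf Y_t)=g_t(S_{t-1},J_t),\qquad t=1,\dots,T.$$
Here $J_t$ is the message, $\mathbf Y_t$ is the reproduction, $S_t\in\mathcal S_t$ is the decoder state, and $S_0$ is constant. The *rate* is $\frac1{nT}\sum_t\log|\mathcal J_t|$. The *memory* is $\max_t\frac1n\log|\mathcal S_t|$. The *distortion* is the expected distortion averaged over all pixels and frames.

Memory counts everything carried between frames, including buffered messages. It does not count codebooks or working space within a frame. We place the delay at the encoder, since a decoding delay can be moved there by re-indexing the messages as in [2].

### C. Operational rate-distortion-memory function

A triple $(R,D,M)$ is *admissible* for delay $k$ if, for every $\epsilon>0$, some code has rate, distortion and memory at most $R+\epsilon$, $D+\epsilon$ and $M+\epsilon$. The least admissible rate is $R_k(D,M)$. The case $k=\infty$ places no restriction on the encoder. Shannon's rate-distortion function $R(D)$, the joint coding rate, is a lower bound for all $k$ and $M$.

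Codes can be repeated in time and run side by side on disjoint sets of pixels. Hence the admissible set, which is closed, is also convex.

## III. Results for Markov sources

### A. Rate-distortion-memory function

Let $(X_t)$ be first-order Markov with $h(X_0,X_1)$ finite. Let $Z_D$ be the maximum-entropy noise of distortion $D$, and let $\phi(D)$ be its entropy. Thus $\phi(D)=h_b(D)+D\log(q-1)$ or $\phi(D)=\frac12\log(2\pi eD)$. The Shannon lower bound on $R(D)$ is
$$R_L(D)=h(X_1|X_0)-\phi(D).$$
Define
$$\Gamma_1(M)=\inf\{I(X_0;X_1|U):\ I(X_0,X_1;U)\le M\}.$$
Define $\Gamma_0(M)$ in the same way, with the added Markov chain $U-X_0-X_1$. It is a form of the information bottleneck [16]. Wyner's common information $C_W$ is the least $I(X_0,X_1;U)$ subject to $X_0-U-X_1$.

Both functions are nonincreasing, convex by time-sharing, and at least $I(X_0;X_1)-M$. They are therefore continuous on $[0,\infty)$.

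Given a test channel $P_{U|X_0X_1}$, generate $U_t$ from $(X_t,X_{t+1})$, independently over $t$ given the source. Call $U$ *$D$-regular* if, almost surely, the law of $X_1$ given $(U_0,U_1)$ is the convolution of some law with that of $Z_D$.

**Theorem 1** *(Rate-distortion-memory function of Markov sources)*
$$R_k(D,M)\ge R_L(D)+\Gamma_1(M),\qquad 1\le k\le\infty,\tag{1}$$
$$R_0(D,M)\ge R_L(D)+\Gamma_0(M).\tag{2}$$
Each bound holds with equality if the corresponding infimum is attained by a $D$-regular $U$.

The proof is in Appendices A and B. The code has a simple interpretation. At time $t$ the encoder quantizes $(\mathbf X_t,\mathbf X_{t+1})$ to $\mathbf U_t$ and sends it with $\mathbf U_{t-1}$ as side information. It then describes $\mathbf X_t$ given both. The decoder outputs the frame and keeps only the index of $\mathbf U_t$. The stored object is thus the part shared by the present and the next frame, and the previous reproduction is discarded.

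### B. Finite alphabets

**Corollary 1.1** *(Finite Markov chains)* At $D=0$, equality holds in (1) and (2) for every $M$. If $P_{X_0X_1}$ is strictly positive, then equality holds for all sufficiently small $D$ in (1) whenever $M\ne C_W$, and in (2) whenever $\Gamma_0(M)>0$.

*Proof:* By Carathéodory's theorem the infima are attained by finite-valued variables, and every $U$ is $0$-regular. Now let $P=P_{X_0X_1}$ be positive. A law on $\mathbb Z_q$ is a convolution with $Z_D$ exactly when all its entries are at least $D/(q-1)$. Since $U_0-X_1-U_1$, it suffices to find a finite-valued optimal $U$ given which $X_0$ and $X_1$ each have full support. For $M=0$, take $U$ constant.

Suppose $M>0$ and $\Gamma_j(M)>0$. By convexity there is $\mu>0$ such that an optimal $U$ minimizes $I(X_0;X_1|U)+\mu I(X_0,X_1;U)$. Up to a constant, this equals
$$H(X_0|U)+H(X_1|U)-(1+\mu)H(X_0,X_1|U).$$
Assume $P(X_0=x|U=u)=0$, and let $\mathcal A$ be the support of $X_1$ given $U=u$. Whenever $X_0=x$ and $X_1\in\mathcal A$, replace $U$ by $u$ with probability $\epsilon$. The objective changes by $-\mu c\,\epsilon\log(1/\epsilon)+O(\epsilon)$, where $c=P(X_0=x,X_1\in\mathcal A)>0$. This contradicts optimality. For $j=1$, the same argument applies to $X_1$. For $j=0$, $\mathcal A$ is the whole alphabet, so the replacement preserves $U-X_0-X_1$.

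Suppose instead that $M>C_W$. Wyner's variable $U$ writes $P$ as a mixture of product laws. Perturb their factors by at most $\delta$ to make them positive, and call the new mixture $P_\delta$. For $\delta\ll\epsilon$ we have $P=(1-\epsilon)P_\delta+\epsilon P'$ with $P'$ positive. Inverting a sufficiently clean symmetric channel in each coordinate shows that $P'$ is also a finite mixture of positive product laws. The label $U'$ of the combined mixture satisfies $X_0-U'-X_1$ and
$$H(X_0,X_1|U')\ge(1-\epsilon)H(X_0,X_1|U)-o_\delta(1).$$
So $I(X_0,X_1;U')\le M$ for small $\epsilon$ and $\delta$. ∎

### C. Gauss–Markov and binary symmetric sources

For these sources, $R(D)=R_L(D)$ exactly when $D$ is at most a critical distortion $D_c$ [17].

**Corollary 1.2** *(Gauss–Markov sources and MSE)* Let the source have unit variance and correlation $\rho\in(0,1)$, so that $D_c=\frac{1-\rho}{1+\rho}$ and $C_W=\frac12\log\frac{1+\rho}{1-\rho}$. For all $D\le D_c$, $M\ge0$ and $1\le k\le\infty$,
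$$R_k(D,M)=\frac12\log\frac{1-\rho^2}{D}+\log\cosh\big((C_W-M)_+\big).$$
At zero delay,
$$R_0(D,M)\ge\frac12\log\frac{1-\rho^2+\rho^2e^{-2M}}{D},$$
with equality if $1/D\ge e^{2M}+(1-\rho^2+\rho^2e^{-2M})^{-1}-1$.

*Proof:* We may assume $M\le C_W$ for the first claim. Sula and Gastpar [18] proved that the least $I(X_0,X_1;U)$ subject to $I(X_0;X_1|U)\le\gamma$ is $\big(C_W-\operatorname{artanh}\sqrt{1-e^{-2\gamma}}\big)_+$. Hence $\Gamma_1(M)=\log\cosh(C_W-M)$. It is attained by a Gaussian observation of $X_0+X_1$ that carries $M$ nats. For this $U$,
$$\operatorname{Var}(X_0|U)=\operatorname{Var}(X_1|U)=\nu:=\tfrac12\big(1-\rho+(1+\rho)e^{-2M}\big)\ge1-\rho .$$
Thus $\operatorname{Var}(X_1|U_0,U_1)=(2/\nu-1)^{-1}\ge D_c$, and $U$ is $D$-regular.

For $k=0$, the conditional entropy power inequality gives $h(X_1|U)\ge\frac12\log 2\pi e(1-\rho^2+\rho^2e^{-2M})$. A Gaussian observation of $X_0$ attains this. The stated condition says that $\operatorname{Var}(X_1|U_0,U_1)\ge D$. ∎

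Idealized differential predictive coding is optimal at zero delay and has rate $\frac12\log\frac{1-\rho^2+\rho^2D}{D}$ [2]. Any zero-delay code with this rate needs $M\ge\frac12\log(1/D)$, which diverges as $D\to0$. With one frame of delay, the smaller joint coding rate needs only $C_W$, independently of $D$.

**Corollary 1.3** *(Binary symmetric Markov sources)* Let the transition probability be $p\in(0,\frac12)$, and put $a=\frac12(1-\sqrt{1-2p})$. For all $D\le D_c=\frac12\big(1-\frac{\sqrt{1-2p}}{1-p}\big)$ and $1\le k\le\infty$,
$$R_k(D,M)=R(D)\iff M\ge C_W=\log2+h_b(p)-2h_b(a).$$

*Proof:* Wyner's variable is a fair bit, from which $X_0$ and $X_1$ arise by independent flips of probability $a$ [10]. The smallest conditional probability of a value of $X_1$ given $(U_0,U_1)$ is $a^2/(a^2+(1-a)^2)$, which equals $D_c$. Apply Theorem 1. ∎

In both examples, Wyner's variable stops being $D$-regular exactly at the critical distortion.

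## IV. Results for Gaussian sources

### A. The memory needed to approach joint coding

Let $(X_t)$ be a centered stationary Gaussian process whose spectral density $\Phi$ is positive and real-analytic. This includes every autoregressive moving-average source without spectral nulls. For $0<D<\int\Phi$, reverse water-filling [19] gives
$$D=\int\min\{\Phi,\theta\},\qquad R(D)=\int r,\qquad r(\omega)=\Big(\tfrac12\log\frac{\Phi(\omega)}\theta\Big)_+ .$$
The critical distortion is $D_c=\min\Phi$. For $D>D_c$ there is a pass band $B=\{\Phi>\theta\}$ and a nonempty stop band $E$, the closure of $\{\Phi<\theta\}$.

Say that a trigonometric polynomial $p$ has *attenuation* $L>0$ if $0\le p\le1$ everywhere and $p\le e^{-L}$ on $E$. For $\omega\in B$, define
$$\Lambda_\eta(\omega)=\inf\Big\{\frac{\deg p}{L}:\ L>0,\ p\text{ has attenuation }L,\ p(\omega)>e^{-\eta L}\Big\},\qquad \Lambda=\lim_{\eta\downarrow0}\Lambda_\eta .$$
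Each $\Lambda_\eta$ is even and upper semicontinuous, and the limit is increasing. Thus $\Lambda(\omega)$ is the filter length, per nat of stop-band attenuation, needed to pass frequency $\omega$.

**Theorem 2** *(Decoder memory for Gaussian sources and MSE)*

(i) If $D\le D_c$, then $R_\infty(D,M)=R(D)$ for some finite $M$.

(ii) If $D_c<D<\int\Phi$, then $R_\infty(D,M)>R(D)$ for every $M$, and
$$\lim_{M\to\infty}\frac1M\log\frac1{R_\infty(D,M)-R(D)}=\frac1\kappa,\qquad\text{where}\quad \kappa=\int_B\Lambda\, r\in(0,\infty).$$

The forward part is proved in Appendix C. The decoder is a bank of finite impulse response filters driven by stored codeword indices. An excess rate of $e^{-L}$ permits stop-band leakage of about $e^{-L}$. The $r(\omega)$ nats spent at frequency $\omega$ must then be kept for $\Lambda(\omega)L$ frames, which gives memory $\kappa L$.

The converse, in Appendix D, shows that no nonlinear recompression of the state does better. We slide a window of $\ell$ frames along the code. At each position we resample the messages in the window, holding the states at both ends fixed. Each step changes the reproduction by a signal of length $\ell$ with almost no stop-band energy, so it cannot affect frequencies with $\Lambda(\omega)L>\ell$. The information that describes those frequencies therefore survives the whole sweep. We bound the surviving information by the part of the state that is due to the $\ell$-th most recent message, and sum over $\ell$.

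### B. Low-pass sources

**Corollary 2.1** *(Explicit exponent)* If $B=(-\omega_c,\omega_c)$ with $0<\omega_c<\pi$, then
$$\kappa=\frac1{2\pi}\int_0^{\omega_c}\frac{\log(\Phi(\alpha)/\theta)}{G(\alpha)}\,d\alpha,\qquad G(\alpha)=\int_\alpha^{\omega_c}\sqrt{\frac{\cos\alpha-\cos\omega}{\cos\omega-\cos\omega_c}}\;d\omega .$$

The proof is in Appendix E. The corollary covers the Gauss–Markov source of Corollary 1.2 at every $D\in(D_c,1)$, with
$$\frac{\Phi(\alpha)}\theta=\frac{1+\rho^2-2\rho\cos\omega_c}{1+\rho^2-2\rho\cos\alpha}.$$

## V. Concluding remarks

For Gaussian sources, the critical distortion separates two regimes of decoder memory. Below it, finite memory attains Shannon's limit; in the Gauss–Markov case, one frame of delay and Wyner's common information are enough. Above it, the memory must grow as $\kappa\log(1/\Delta)$. We have not determined $R_k(D,M)$ for all finite $M$ in this second regime. Also, the converse of Theorem 2 holds at every delay, but its forward part uses unbounded delay.

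## Appendix A: Theorem 1 forward proof

We use a standard combination of rejection sampling and binning (cf. [20], [21]).

**Lemma 1.** Let $I(A;U)<\infty$, let $A'$ be a function of $A$, and let $\epsilon>0$. For large $n$ there is a random codebook of at most $e^{n(I(A;U)+\epsilon)}$ words with the following properties. From $n$ iid copies $\mathbf A$, the encoder selects a word $\mathbf U$ such that the law of $(\mathbf A,\mathbf U)$ is within $o(1)$ of $P_{AU}^n$ in total variation. From $\mathbf A'$ and a message of rate $I(A;U|A')+\epsilon+o(1)$, the decoder finds its index with probability $1-o(1)$.

*Proof:* Let $\imath$ and $\imath'$ be the log-densities of $P^n_{U|A}$ and $P^n_{U|A'}$ relative to $P_U^n$. Put $\gamma=n(I(A;U)+\epsilon/4)$. Draw $\lceil e^{\gamma+n\epsilon/4}\rceil$ words from $P_U^n$, and give each an independent uniform label from a set of size $\lceil e^{n(I(A;U|A')+\epsilon)}\rceil$.

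The encoder accepts each word with probability $e^{\imath-\gamma}1\{\imath\le\gamma\}$ and sends the label of the first accepted word. That word has law $P_{U|A}^n$ conditioned on $\imath\le\gamma$. By the law of large numbers, this event has probability tending to one, and so does the event that some word is accepted.

The decoder looks for a word with the received label and $\imath'\ge n(I(A';U)-\epsilon/4)$. The selected word passes with probability tending to one. By Markov's inequality, the expected number of words above this threshold is at most $2e^{n(I(A;U|A')+3\epsilon/4)}$. So another such word has the same label with probability at most $2e^{-n\epsilon/4}$. ∎

We apply the lemma finitely many times in succession, with independent randomness. The total variation errors and the decoding errors add. Real reproductions are first quantized to finitely many values, at an arbitrarily small cost in MSE. Since $\|\mathbf X_t\|^2/n$ is uniformly integrable, the expected distortion converges to its single-letter value. Some realization of the randomness then gives a deterministic code.

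Let $U$ be optimal and $D$-regular. There is $Y_t$ such that $X_t-Y_t$ has the law of $Z_D$ and is independent of $(Y_t,U_{t-1},U_t)$. At time $t$, use Lemma 1 twice:

1. Send $U_t$, with $A=(X_t,X_{t+1},U_{t-1})$ and $A'=U_{t-1}$.
2. Send the quantized $Y_t$, with $A=(X_t,U_{t-1},U_t)$ and $A'=(U_{t-1},U_t)$.

The state is the index of $\mathbf U_t$. Its rate is $I(X_t,X_{t+1};U_t)+\epsilon\le M+\epsilon$. Since $U_{t-1}-X_t-(X_{t+1},U_t)$, the message rate, apart from arbitrarily small terms, is at most
$$\begin{aligned}
&I(X_t,X_{t+1};U_t|U_{t-1})+h(X_t|U_{t-1},U_t)-\phi(D)\\
&\quad=h(X_t|U_{t-1})+I(X_{t+1};U_t|X_t)-\phi(D)\\
&\quad=h(X_1|U)+h(X_1|X_0)-h(X_1|X_0,U)-\phi(D)\\
&\quad=R_L(D)+I(X_0;X_1|U).
\end{aligned}$$
The index of $\mathbf U_1$ is sent in full, and frames $1$ and $T$ are coded separately. This costs $O(1/T)$ in rate. The delay is one frame. If $U-X_0-X_1$, then $X_{t+1}$ can be dropped from $A$ and the delay is zero. ∎

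## Appendix B: Theorem 1 converse proof

Take any code with rate $R$, distortion $D$ and memory $M$. Then
$$\begin{aligned}
\log|\mathcal J_t|&\ge H(S_t|S_{t-1})+H(\mathbf Y_t|S_{t-1},S_t)\\
&\ge H(S_t|S_{t-1})+h(\mathbf X_t|S_{t-1},S_t)-h(\mathbf X_t|\mathbf Y_t)\\
&=h(\mathbf X_t|S_{t-1})+H(S_t|S_{t-1},\mathbf X_t)-h(\mathbf X_t|\mathbf Y_t).
\end{aligned}$$
Put $c_t=h(\mathbf X_{t+1}^T|\mathbf X^t,S^t)$, with $c_T=0$. Then
$$\begin{aligned}
c_{t-1}-c_t&\le h(\mathbf X_t|\mathbf X^{t-1},S^{t-1})+H(S_t|\mathbf X^t,S^{t-1})\\
&\le h(\mathbf X_t|S_{t-1})-I(\mathbf X_{t-1};\mathbf X_t|S_{t-1})+H(S_t|S_{t-1},\mathbf X_t),
\end{aligned}$$
where the mutual information is omitted for $t=1$. Summing over $t$ and using the concavity of $\phi$ gives
$$nTR\ge h(\mathbf X^T)-nT\phi(D)+\sum_{t=1}^{T-1}I(\mathbf X_t;\mathbf X_{t+1}|S_t).\tag{3}$$

Fix $t$. Let $Q$ be a uniform pixel index and $U=(Q,S_t,X_t(Q-),X_{t+1}(Q-))$. The chain rule gives
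$$h(\mathbf X_t,\mathbf X_{t+1}|S_t)=n\,h(X_t(Q),X_{t+1}(Q)|U),\qquad h(\mathbf X_s|S_t)\ge n\,h(X_s(Q)|U)\quad(s=t,t+1).$$
The first relation implies $I(X_t(Q),X_{t+1}(Q);U)\le H(S_t)/n\le M$. Together they imply $I(\mathbf X_t;\mathbf X_{t+1}|S_t)\ge n\Gamma_1(M)$. If $k=0$, then $S_t$ is a function of $\mathbf X^t$. Hence $U-X_t(Q)-X_{t+1}(Q)$, and $\Gamma_0$ may replace $\Gamma_1$.

Finally, $h(\mathbf X^T)/n=Th(X_1|X_0)+I(X_0;X_1)$ and $I(X_0;X_1)\ge\Gamma_j(M)$. Thus (3) gives the bounds for every code, and continuity extends them to admissible triples. ∎

## Appendix C: Theorem 2 forward proof

### C.I Layered codes

**Lemma 2.** Let $p_1,\dots,p_m$ be even nonnegative trigonometric polynomials. Put $\Phi_j=\Phi-p_1-\dots-p_j$, and suppose $\Phi_m>0$. Then the following triple is admissible for $k=\infty$:
$$R=\frac12\int\log\frac\Phi{\Phi_m},\qquad D=\int\Phi_m,\qquad M=\sum_{j=1}^m\frac{\deg p_j}2\int\log\frac{\Phi_{j-1}}{\Phi_j}.$$

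*Proof:* By the Fejér–Riesz theorem, $p_j=|\hat g_j|^2$ for a real filter $g_j$ supported on $\{0,\dots,\deg p_j\}$. Write $X=Y+Z$ with $Y=\sum_jg_j*V_j$. Here the $V_j$ are independent standard white Gaussian sequences, and $Z$ is independent of them with spectrum $\Phi_m$.

Given $X,V_1,\dots,V_{j-1}$, the error in estimating $V_j$ has spectrum $\Phi_j/\Phi_{j-1}$. The Kolmogorov–Szegő formula therefore gives
$$I\big(V_{j,t};X,V_1,\dots,V_{j-1},(V_{j,s})_{s<t}\big)=r_j:=\tfrac12\int\log(\Phi_{j-1}/\Phi_j).$$
Encode the variables $V_{j,t}$, $1-\deg p_j\le t\le T$, in lexicographic order by Lemma 1. Take $A$ to be $X^T$ together with all earlier variables, and send each index in full, at rate at most $r_j+\epsilon$. The index of $\mathbf V_{j,t}$ is sent at time $\max\{t,1\}$ and discarded once frame $t+\deg p_j$ has been output. So the state holds at most $\deg p_j$ indices of layer $j$. Let $T\to\infty$. ∎

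### C.II Polynomial estimates

**Lemma 3.**

(a) For $\delta,\eta\in(0,\frac12]$ there is a polynomial $\chi:[-1,1]\to[0,1]$ of degree $O(\delta^{-1}\log(1/\eta))$ with $\chi\le\eta$ on $[-1,\delta]$ and $\chi\ge1-\eta$ on $[2\delta,1]$.

(b) Let $I$ be a proper closed arc and $\gamma>0$. Let $I^{+}$ and $I^{-}$ be $I$ lengthened and shortened by $\zeta$ at both ends. For every small enough $\zeta>0$ there is $c$ such that all trigonometric polynomials $p$ satisfy
$$\sup_{I^+}|p|\le c\,e^{\gamma\deg p}\int_{I^-}|p|.$$

(c) A nonnegative trigonometric polynomial satisfies $\sup p\le(2\deg p+1)\int p$.

*Proof:* (a) Jackson's theorem gives a polynomial $y:[-1,1]\to[0,1]$ of degree $O(1/\delta)$ that is at most $\frac14$ on $[-1,\delta]$ and at least $\frac34$ on $[2\delta,1]$. Let $\chi(x)$ be the probability of a majority of heads in $\lceil8\log(1/\eta)\rceil$ tosses with bias $y(x)$, and apply Hoeffding's inequality.

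(b) The Markov inequality on an arc [22] gives $\sup_{I^-}|p|\le c(1+\deg p)^2\int_{I^-}|p|$. The Bernstein–Walsh lemma [23] gives $|p|\le e^{2g\deg p}\sup_{I^-}|p|$ on the circle, where $g$ is the Green function of the complement of $I^-$. Finally, $\sup_{I^+}g\to0$ as $\zeta\to0$.

(c) Every Fourier coefficient of $p$ has modulus at most $\int p$. ∎

The function $\Phi-\theta$ is analytic in $\cos\omega$. Unless it vanishes identically, dividing out its finitely many zeros gives
$$\Phi-\theta=v\,u,\tag{4}$$
where $v$ is an even trigonometric polynomial with $|v|\le1$, and $u$ is even, positive and analytic.

For $D>D_c$, the polynomials $\chi\circ v$ show that $\Lambda=O(1/v)$ on $B$. Since $r=O(v)$ there, $\kappa<\infty$. By the Bernstein–Walsh lemma, attenuation $L$ forces $p\le e^{-L+O(\deg p)}$ everywhere. Hence $\Lambda$ is bounded away from zero and $\kappa>0$.

### C.III Part (i)

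Here $\theta=D$. If $\Phi\equiv D$ there is nothing to prove, so assume (4), with $v\ge0$. Let $c=\min u$. By analyticity, there are even trigonometric polynomials $u_j$ of degree $O(j)$ with
$$u-3c4^{-j}\le u_j\le u-c4^{-j},\qquad j\ge1.$$
With $u_0=0$, they increase to $u$. Apply Lemma 2 to $p_j=v(u_j-u_{j-1})$, $j\le m$. Since $\Phi_j\ge D$, the memory is $\sum_jO(j4^{-j})$, which is bounded in $m$. The rate and distortion tend to $R(D)$ and $D$, and the admissible set is closed. ∎

### C.IV Part (ii): main layers

Fix small $\epsilon,\delta>0$ and let $L\to\infty$. Constants in $O(\cdot)$ depend only on $\Phi$ and $D$.

First fix $\omega_0\in B$. Take powers of nearly optimal polynomials in the definition of $\Lambda_\eta(\omega_0)$, and let $\eta\to0$ slowly with $L$. This gives polynomials of attenuation $L$ and degree at most $(\Lambda(\omega_0)+\epsilon)L$ whose value at $\omega_0$ is $e^{-o(L)}$. Multiply by $\cos^{2\lfloor\epsilon L\rfloor}\frac{\omega-\omega_0}2$ and normalize to integral one. By Lemma 3(c), the normalizing factor is $e^{o(L)}$. The resulting polynomials $q_{\omega_0}\ge0$ converge weakly to the point mass at $\omega_0$, and
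$$\deg q_{\omega_0}\le(\Lambda(\omega_0)+2\epsilon)L,\qquad q_{\omega_0}\le e^{-L+o(L)}\ \text{ on }E .$$
If $v(\omega_0)\ge\delta/2$, the degree is $O(L/\delta)$. Lemma 3(b) then gives $\zeta>0$, independent of such $\omega_0$, for which $q_{\omega_0}\le e^{-(1-\epsilon/2)L}$ on the $\zeta$-neighborhood of $E$ when $L$ is large.

Choose a continuous even $w\ge0$ that vanishes outside $\{v\ge\delta\}$ and satisfies $w\le(1-\delta^2)u/v$ on $B$, with equality on $\{v\ge2\delta\}$. Write it as a finite sum of continuous functions $w_j\ge0$, supported in arcs $I_j\subset\{v\ge\delta/2\}$ of length at most $\zeta$. Pick $\omega_j\in I_j$ with $\Lambda(\omega_j)\le\inf_{I_j}\Lambda+\epsilon$.

Let $p_j$ be $v^2$ times the even part of $w_j*q_{\omega_j}(\cdot+\omega_j)$, and put $P=\sum_jp_j$. The convolution converges uniformly to $w_j$, so $P/v^2\to w$ uniformly. Also $u/v\ge\min u$ on $B$. Hence, for large $L$,
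$$P\le\Phi-\theta\ \text{ on }\{v\ge0\},\qquad P\ge(1-2\delta^2)(\Phi-\theta)\ \text{ on }\{v\ge2\delta\},\qquad P\le e^{-(1-\epsilon)L}\ \text{ on }E.\tag{5}$$

Use these as the first layers in Lemma 2. The function $\frac12\log(\Phi_{j-1}/\Phi_j)$ converges uniformly to a nonnegative limit supported in $I_j\cup(-I_j)$. On that set, $\deg p_j\le(\Lambda+4\epsilon)L$. The limits sum to $\frac12\log\frac{\Phi}{\Phi-v^2w}\le r$. So these layers use memory at most
$$\big(\kappa+4\epsilon R(D)+o(1)\big)L.\tag{6}$$

### C.V Part (ii): correction layers

Put $\eta=e^{-2L}$ and $i^*=\lceil L/\log2\rceil$. By analyticity, there is an even trigonometric polynomial $Q$ of degree $O(L/\delta)$ within $\eta$ of $\Phi-\theta-P$. Let $\chi_i$ be given by Lemma 3(a) with parameters $2^{-i}$ and $\eta$, and let $\chi_0=0$. Define
$$\tilde p_i=Q\cdot\big((\chi_i-\chi_{i-1})\circ v\big)+c_0\eta,\qquad 1\le i\le i^* .$$
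We have $\chi_i-\chi_{i-1}\ge-\eta$ everywhere, and $|\chi_i-\chi_{i-1}|\le\eta$ outside $[2^{-i},2^{2-i}]$. Also $Q$ is bounded, and $Q\ge-\eta$ on $\{v\ge0\}$ by (5). So a constant $c_0$ makes every $\tilde p_i$ nonnegative.

The sum telescopes. Considering separately the regions $v\ge2^{1-i^*}$, $0\le v<2^{1-i^*}$ and $v<0$, we obtain from (5) that, uniformly in $\omega$,
$$\Phi-P-\sum_i\tilde p_i=\min\{\Phi,\theta\}+O(e^{-(1-\epsilon)L}).\tag{7}$$
In particular, all the spectra $\Phi_j$ in Lemma 2 are bounded away from zero. Correction layer $i$ thus has rate $O(\int\tilde p_i)$, and its degree is $O((\delta^{-1}+2^i)L)$. Together these layers use memory
$$O(L)\int_B\Big(\frac1\delta+\frac1v\Big)(\Phi-\theta-P)+o(1)=O(L)\big(\delta+|\{0<v<2\delta\}|\big).\tag{8}$$
Indeed, the integrand is $O(\delta)$ on $\{v\ge2\delta\}$ by (5), and $O(1)$ on $\{0<v<2\delta\}$ by (4).

By (7), the rate and distortion are within $O(e^{-(1-\epsilon)L})$ of $R(D)$ and $D$. The function $R_\infty(\cdot,M)$ is nonnegative, convex, and bounded by the rate of frame-by-frame coding. It is therefore Lipschitz near $D$, uniformly in $M$. Hence
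$$R_\infty(D,M)-R(D)=O(e^{-(1-\epsilon)L})$$
when $M$ is the sum of (6) and (8). Letting $\epsilon,\delta\to0$ shows that the exponent is at least $1/\kappa$. ∎

## Appendix D: Theorem 2 converse proof

Put $\Delta=e^{-L}$. Consider any code with rate $R\le R(D)+\Delta$, distortion at most $D+\Delta$, and memory $M$. We show that
$$M\ge(\kappa-o(1))L\qquad\text{as }L\to\infty .$$
This gives both the strict inequality and the remaining bound on the exponent. We may assume $M\le\kappa L$.

Fix $\epsilon,\eta\in(0,1)$ and $K<\infty$. Apply Lemma 3(b), with $\gamma=\epsilon/(2K)$, to the closure of each component of $\{v<0\}$. Choose $\delta>0$ so that the shortened arcs lie in $\{v\le-2\delta\}$. All estimates below may depend on these constants, but are uniform over codes.

### D.I Properties of nearly optimal codes

For a random sequence $\mathbf Z$ of $N$ frames, put
$$s_{\mathbf Z}(\omega)=\frac1{nN}\,\mathbb E\Big\|\sum_t\mathbf Z_te^{-it\omega}\Big\|^2 .$$
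For $N$ source frames $\mathbf X$, this is a Fejér mean of $\Phi$ and tends to $\Phi$ uniformly. For any finite-valued $W$,
$$\frac1{nN}I(\mathbf X;W)\ge\frac12\int\log\frac{\Phi}{s_{\mathbf X-\mathbb E[\mathbf X|W]}}.\tag{9}$$
To see this, note that $h(\mathbf X)\ge\frac{nN}2\int\log2\pi e\Phi$. Also $h(\mathbf X|W)\le\frac n2\log\det(2\pi e\Sigma)$, where $\Sigma$ is the $N\times N$ error covariance averaged over pixels. Apply Hadamard's inequality in the Fourier basis with frequencies $\omega+2\pi j/N$, and average over $\omega$.

Repeat the code in time until $T\ge L^3$ and $|s_{\mathbf X}-\Phi|\le\Delta$. Put
$$\hat{\mathbf X}=\mathbb E[\mathbf X|J^T],\qquad s=s_{\mathbf X-\hat{\mathbf X}},\qquad \Phi^*=\min\{\Phi,\theta\}.$$
By orthogonality, $s_{\mathbf X}=s+s_{\hat{\mathbf X}}$ and $s_{\mathbf X-\mathbf Y}=s+s_{\mathbf Y-\hat{\mathbf X}}$. Let $\psi(x)=\frac12(x-1-\log x)$, which is at least $\frac12(\sqrt x-1)^2$. Inequality (9) and the distortion constraint give
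$$\frac{H(J^T)}{nT}\ge R(D)+\int\psi\Big(\frac s{\Phi^*}\Big)+\int\frac{\Phi^*-s}{2\Phi^*},\qquad \int(\Phi^*-s)\ge\int s_{\mathbf Y-\hat{\mathbf X}}-\Delta .$$
Now $\frac1{\Phi^*}=\frac1\theta+\frac{(\theta-\Phi)_+}{\theta\Phi}$, and $\Phi^*-s\ge s_{\hat{\mathbf X}}-\Delta$ on $E$. Therefore
$$\Big(R-\frac{H(J^T)}{nT}\Big)+\int\psi\Big(\frac s{\Phi^*}\Big)+\frac1{2\theta}\int s_{\mathbf Y-\hat{\mathbf X}}+\int\frac{(\theta-\Phi)_+}{2\theta\Phi}\,s_{\hat{\mathbf X}}=O(\Delta).$$
All four terms are nonnegative. It follows that
$$R-\frac{H(J^T)}{nT}=O(\Delta),\qquad\int(\theta-\Phi)_+\,s_{\mathbf Y}=O(\Delta),\qquad\int(s_{\mathbf X-\mathbf Y}-\theta)_+=o(1).\tag{10}$$

Take $\chi$ from Lemma 3(a) with parameters $\delta$ and $\Delta$. Let $g$ be a real filter on $\{0,\dots,m\}$, with $m=O(L)$, such that $|\hat g|^2=\chi(-v)$. Then $|\hat g|^2\le\Delta+O((\theta-\Phi)_+)$, so
$$\int|\hat g|^2s_{\mathbf Y}=O(\Delta),\qquad\text{while}\quad|\hat g|^2\ge\tfrac12\ \text{ on }\{v\le-2\delta\}.\tag{11}$$

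### D.II Passing to a short block

Let $N=\lceil L^2\rceil$, and let $\tau$ be uniform on $\{0,\dots,T-N\}$ and independent of the source. Keep frames $\tau+1,\dots,\tau+N$ and renumber them $1,\dots,N$. Call the initial state of this block $J_0$. From now on, $\mathbf X$ and $\mathbf Y$ refer to the block, and all information quantities are conditioned on $\tau$. By stationarity, $\mathbf X$ is independent of $\tau$.

A given original frame lands in a given position with probability at most $2/T$. Hence $H(J_t)=O(n)$ for $t\ge1$, and $\int s_{\mathbf Y}=O(1)$. Since $J_0^{t-1}$ is a function of the earlier messages of the long code, (10) gives
$$\mathbb E\log|\mathcal J_t|-H(J_t|J_0^{t-1})=O(n\Delta).$$
Summing over $t>b$, we get
$$I(J_0^b;J_{b+1}^N)=O(nN\Delta)\qquad\text{for every }b.\tag{12}$$
Similarly, (11) gives
$$\mathbb E\|(g*\mathbf Y)_t\|^2=O(n\Delta),\qquad m<t\le N.\tag{13}$$
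Finally, $s_{\mathbf X-\mathbf Y}$ for the block is at most $T/(T-N+1)$ times a Fejér mean of the same function for the long code. So the block also satisfies
$$\int(s_{\mathbf X-\mathbf Y}-\theta)_+=o(1).\tag{14}$$

Split the information in the state according to its age, by setting
$$e_\ell=\frac1{nN}\sum_{a=1}^{N-\ell+1}I(J_a;S_{a+\ell-1}|J_0^{a-1}).$$
By the chain rule,
$$\sum_{\ell=1}^Ne_\ell=\frac1{nN}\sum_{b=1}^NH(S_b|J_0)\le M.\tag{15}$$

### D.III The resampling sweep

Fix $1\le\ell\le KL$. The estimates that follow are uniform in $\ell$. Start with a sample $J^{\rm old}$ of $J_0^N$. For $a=m+1,\dots,N-m-\ell+1$ in turn, put $b=a+\ell-1$ and redraw $J_a^b$ from its conditional law given the current value of
$$W_a=(\tau,J_0^{a-1},S_b,J_{b+1}^N).$$
Each step preserves the law of $(\tau,J_0^N)$. Call the final sequence $J^{\rm new}$. Draw $\mathbf X$ from its conditional law given $(\tau,J^{\rm new})$, conditionally independently of everything else. Then
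$$I(\mathbf X;J^{\rm old})\le I(J^{\rm new};J^{\rm old})=\sum_{a=0}^NI\big(J_a^{\rm new};J^{\rm old}\,\big|\,(J^{\rm new})_0^{a-1}\big).$$

The term $a=0$ is at most $nM$. There are $O(L)$ other indices outside the sweep, each contributing $O(n)$.

For an index $a$ in the sweep, later steps do not change $J_0^a$. So $(J^{\rm new})_0^{a-1}$ is part of $W_a$, and $J_a^{\rm new}$ is independent of $J^{\rm old}$ given $W_a$. The term is therefore at most
$$H(J_a|J_0^{a-1})-H(J_a|W_a)\le I(J_a;S_b|J_0^{a-1})+I(J_0^b;J_{b+1}^N).$$
Together with (12), this gives
$$\frac1{nN}I(\mathbf X;J^{\rm old})\le e_\ell+O(L/N)+O(N\Delta)=e_\ell+o(1).\tag{16}$$

### D.IV Frequencies left unchanged by the sweep

Let $\mathbf d_a$ be the change in the reproduction at step $a$. It is supported on frames $a,\dots,b$, because $S_b$ and all messages outside the window are held fixed. Hence $p_a=Ns_{\mathbf d_a}$ is a nonnegative trigonometric polynomial of degree less than $\ell$.

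The reproductions before and after the step both have the law of $\mathbf Y$. Thus $\int p_a=O(N)$, and Lemma 3(c) gives $p_a\le L^4$ for large $L$.

The sequence $g*\mathbf d_a$ is supported in $\{m+1,\dots,N\}$. So (13) and Parseval's identity give $\int|\hat g|^2p_a=O(N\Delta)$. By (11) and the choice of $\delta$, for large $L$,
$$\sup_Ep_a=O(e^{\epsilon L/2}N\Delta)\le e^{-L'},\qquad L':=(1-\epsilon)L .$$
Thus $p_a/L^4$ has attenuation $L'$. By the definition of $\Lambda_\eta$,
$$p_a\le L^4e^{-\eta L'}\quad\text{on}\quad F_\ell=\{\omega\in B:\ \Lambda_\eta(\omega)\ge\ell/L'\}.$$
There are at most $N$ steps, so the triangle inequality gives
$$s_{\mathbf Y^{\rm new}-\mathbf Y^{\rm old}}\le NL^4e^{-\eta L'}=o(1)\quad\text{on }F_\ell.\tag{17}$$

### D.V Taking limits

Let $\tilde s=s_{\mathbf X-\mathbb E[\mathbf X|\tau,J^{\rm old}]}$. The conditional mean minimizes the error at each frequency. Comparing it with the zero estimate gives $\tilde s\le\Phi+o(1)$ everywhere. Comparing it with $\mathbf Y^{\rm old}$ and using (17) gives
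$$\sqrt{\tilde s}\le\sqrt{s_{\mathbf X-\mathbf Y^{\rm new}}}+o(1)\quad\text{on }F_\ell .$$
The pair $(\mathbf X,\mathbf Y^{\rm new})$ has the original law of the block. So (14) implies $\int_{F_\ell}\log(\tilde s/\theta)\le o(1)$. Now (9) and (16) yield
$$e_\ell\ge\int_{F_\ell}r-o(1).$$
Summing over $\ell\le KL$ and using (15), we obtain
$$\frac ML\ge\int_Br\,\min\{(1-\epsilon)\Lambda_\eta,\,K\}-o(1).$$
As $K\to\infty$ and $\epsilon,\eta\to0$, the integral tends to $\kappa$ by monotone convergence. ∎

## Appendix E: Corollary 2.1 proof

We show that $\Lambda(\alpha)=1/G(\alpha)$ for $0<\alpha<\omega_c$. Take $0<\beta<\alpha$, and put $c=\cos\omega_c$ and $b=\cos\beta$. The function
$$\sqrt{\frac{z-b}{(z-c)(z^2-1)}}$$
has a branch that is analytic off $\Omega=[-1,c]\cup[b,1]$ and asymptotic to $1/z$. It is negative imaginary on the upper side of $\Omega$ and positive on $(c,b)$. By Stieltjes inversion, it is the Cauchy transform of a probability measure $\nu$ on $\Omega$. For a suitable constant, the function
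$$V_\beta(z)=\int_\Omega\log|z-x|\,d\nu(x)+\text{const}$$
is therefore continuous, zero on $[-1,c]$, strictly increasing on $[c,b]$, and equal to $G(\beta)$ on $[b,1]$. Put $\eta_\beta=1-V_\beta(\cos\alpha)/G(\beta)>0$. As $\beta\uparrow\alpha$, we have $G(\beta)\to G(\alpha)$ and $\eta_\beta\to0$.

*Upper bound:* Let $Q_m$ be monic of degree $m$, with zeros at the quantiles of $\nu$. By the principle of descent [24] and continuity of $V_\beta$,
$$\frac1m\log|Q_m(z)|\le\int_\Omega\log|z-x|\,d\nu(x)+o(1)$$
uniformly on $[-1,1]$. Equality holds in the limit at $\cos\alpha\notin\Omega$. So a multiple of $Q_m(\cos\omega)^2$ has degree $2m$, attenuation $L=2m(G(\beta)-o(1))$, and value $e^{-(\eta_\beta+o(1))L}$ at $\alpha$. Thus $\Lambda_\eta(\alpha)\le1/G(\beta)$ whenever $\eta_\beta<\eta$. Letting $\beta\uparrow\alpha$ gives $\Lambda(\alpha)\le1/G(\alpha)$.

*Lower bound:* Let $p$ have attenuation $L$ and degree at most $L/G(\beta)$. Write the even part of $p^j$ as $Q(\cos\omega)$. The function
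$$\log|Q|+jL-jL\,V_\beta/G(\beta)$$
is subharmonic off $\Omega$, bounded above at infinity, and nonpositive on $\Omega$. By the maximum principle it is nonpositive at $\cos\alpha$, so $p(\alpha)^j\le2e^{-j\eta_\beta L}$. Letting $j\to\infty$ gives $p(\alpha)\le e^{-\eta_\beta L}$. Hence $\Lambda(\alpha)\ge\Lambda_{\eta_\beta}(\alpha)\ge1/G(\beta)$. Let $\beta\uparrow\alpha$. ∎
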